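\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\dist}{\mathsf d}
\newcommand{\gate}{\mathfrak g}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubset}
\newcommand{\transverse}{\pitchfork}
\newenvironment{claimproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

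\begin{document}
\title[A short proof of finite asdim for HHS]{A short proof that
hierarchically hyperbolic groups have finite asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Behrstock--Hagen--Sisto that
uniformly proper hierarchically hyperbolic spaces, and so all hierarchically
hyperbolic groups, have finite asymptotic dimension. The proof recovers their
numerical bound and their relative version, and it shows that the bound is
valid in every hierarchical space. It does not involve coning off,
hierarchically quasiconvex neighborhoods, tight geodesics, or projection
complexes. Instead, we measure distance by the largest projection and apply
the pigeonhole principle to the sizes of the projections.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A hierarchically hyperbolic space (HHS) is a metric space $\X$ together with
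projections $\pi_U\colon\X\to\C U$ to a family of hyperbolic spaces, indexed
by a partially ordered set $\fS$ of \emph{domains}. The axioms, due to
Behrstock--Hagen--Sisto~\cite{BHS19}, abstract the properties of the
subsurface projections of Masur--Minsky~\cite{MM00}. Mapping class groups and
right-angled Artin groups are basic examples of hierarchically hyperbolic
groups (HHG).

\subsection*{Asymptotic dimension}
Finiteness of Gromov's asymptotic dimension~\cite{Gro93} was proved for curve
graphs by Bell--Fujiwara~\cite{BF08}, for relatively hyperbolic groups with
finite-dimensional peripheral subgroups by Osin~\cite{Osi05}, and for mapping
class groups by Bestvina--Bromberg--Fujiwara~\cite{BBF15}. Our purpose is to
give a simpler proof of the main theorem of~\cite{BHS17}:

\begin{thmi}[Behrstock--Hagen--Sisto]\label{thmi:main}
Every uniformly proper HHS has finite asymptotic dimension. In particular,
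so does every HHG.
\end{thmi}

The proof also yields a bound. The \emph{level} of a domain $U$ is the
largest cardinality of a nesting chain with greatest element $U$, and the
\emph{complexity} $\xi$ is the largest level. Let $P_\ell$ be the largest
cardinality of a set of pairwise orthogonal domains of level $\ell$. Let
$\Delta_\ell$ be the least $n\leq\infty$ such that the subspaces
$\pi_U(\X)\subseteq\C U$, for $U$ of level $\ell$, have asymptotic dimension
at most $n$ uniformly.

\begin{thmi}\label{thmi:bound}
Every hierarchical space $(\X,\fS)$ satisfies
\[
\asdim\X\leq\sum_{\ell=1}^{\xi}P_\ell\Delta_\ell .
\]
If $\X$ is a uniformly proper relative HHS, then $\Delta_\ell<\infty$ for
all $\ell\geq2$. If it is a uniformly proper HHS, then also
$\Delta_1<\infty$.
\end{thmi}

Since $P_1\leq\xi$, this contains \cite[Theorem~5.2]{BHS17}, the estimate
behind the quadratic bounds given there for mapping class groups and
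Teichm\"uller spaces. The inequality in Theorem~\ref{thmi:bound} needs
neither hyperbolicity nor properness.

\subsection*{Comparison with earlier proofs}
The proof in~\cite{BHS17} rests on three constructions. The first cones off
the subspaces associated to minimal domains and verifies that the result is
an HHS of lower complexity. The second encloses the preimage of a ball in the
coned-off space in a hierarchically quasiconvex set of controlled dimension.
The third equips each $\C U$ with an analogue of Bowditch's tight
geodesics~\cite{Bow08}. We keep the overall plan of~\cite{BHS17}, which is to
apply a fibration theorem once for each level, but we need none of these
constructions.
\begin{itemize}
\item In place of the coned-off spaces we use the pseudometrics
$\sup_U\dist_U$, where $U$ ranges over the domains of level at least $\ell$.
They need not be quasigeodesic, but the fibration theorem of
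Brodskiy--Dydak--Levin--Mitra~\cite{BDLM08} does not require this. There is
no new hierarchical structure to verify.
\item In the preimage of a ball, each point has boundedly many large
coordinates, so the list of their sizes has a long gap. Points that have the
same gap and the same large coordinates lie, coarsely, in a product of
boundedly many $\C U$.
\item To cover $\C U$, we label each point either by a domain or by a point
of $\X$. Allowing domains as labels removes the need to construct and count
tight points near a large projection.
\end{itemize}

Several ingredients are borrowed. Covering a hyperbolic space by moving
points back towards a basepoint is the method of Gromov, Roe~\cite{Roe05},
and Bell--Fujiwara~\cite{BF08}. Controlling local finiteness by projections
appears in~\cite[Section~3]{BHS17} and, for curve graphs, in work of Watanabe
(see~\cite{Wat17}); our two types of label correspond to a case distinction
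made in~\cite[Section~3]{BHS17}. The procedure for merging covers is due to
Bell--Dranishnikov~\cite{BD01}, and it underlies the treatment of preimages
of balls in~\cite{Osi05,BBF15,BHS17} as well.

For \emph{colorable} HHGs there is another route, through projection
complexes~\cite{BBF15,HP22}. It takes the finite dimensionality of the $\C U$
as an input, and not every HHG is colorable~\cite{Hag23}. In the colorable
case, Durham--Minsky--Sisto~\cite{DMS25} obtain finite Assouad--Nagata
dimension. Our control functions are not linear, so we do not address their
question of whether this holds in general.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the background. Apart from the axioms and
the bound on orthogonal sets, we quote two foundational facts from~\cite{BHS19},
the existence of gates and of hierarchy paths; both are also used
in~\cite{BHS17}. No result of~\cite{BHS17} is used.
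Section~\ref{sec:domains} bounds the dimension of the $\C U$, and
Section~\ref{sec:fibers} bounds that of the preimages of balls. These two
sections are independent, and they are combined in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background on asymptotic dimension}
We allow pseudometrics throughout; identifying points at distance zero
affects nothing below. Two sets are \emph{$r$--separated} if every point of
one is at distance more than $r$ from every point of the other. An
\emph{$(r,B)$--cover with $k$ colors} is a cover by sets of diameter at most
$B$, each given one of $k$ colors, in which distinct sets of the same color
are $r$--separated. A family of spaces has \emph{$\asdim\leq n$ uniformly} if
for each $r>0$ there is $B$ such that every space in the family has an
$(r,B)$--cover with $n+1$ colors. For a single space, this defines $\asdim$.

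The next two lemmas are standard (see~\cite{BD01,BD08}).

\begin{lem}[Merging covers]\label{lem:merge}
Let $Y',Y''$ be subsets of one space. If $Y'$ has an $(r,C)$--cover and $Y''$
has a $(C+2r,B)$--cover, both with $k$ colors, then $Y'\cup Y''$ has an
$(r,B+2C+2r)$--cover with $k$ colors.
\end{lem}

\begin{proof}
A set of the first cover is $r$--separated from all but at most one set of
the same color in the second cover. If there is such an exceptional set,
merge the former into it. The resulting sets form the required cover.
\end{proof}

\begin{lem}[From labels to colors]\label{lem:labels}
Let $\lambda$ be a function on $Y$ whose fibers have diameter at most $B$,
and which takes at most $k$ values on each set of diameter at most $2kr$.
Then $Y$ has an $(r,B+2kr)$--cover with $k$ colors.
\end{lem}

\begin{proof}
Let $\Lambda_j(y)$ be the set of values of $\lambda$ on the closed
$jr$--ball about $y$. Since $1\leq|\Lambda_0(y)|$ and $|\Lambda_k(y)|\leq k$,
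there is $j<k$ with $\Lambda_j(y)=\Lambda_{j+1}(y)$. Color $y$ by the least
such $j$, and group the points of color $j$ according to $\Lambda_j(y)$. Each
group lies in the $jr$--neighborhood of a fiber. If $y,y'$ have color $j$ and
are at distance at most $r$, then
$\Lambda_j(y')\subseteq\Lambda_{j+1}(y)=\Lambda_j(y)$, and vice versa, so
they are in the same group.
\end{proof}

\begin{thm}[Products and fibrations; \cite{BDLM08}]\label{thm:BDLM}
\leavevmode
\begin{enumerate}
\item\label{item:product} If the families $\{Y_i\}$ and $\{Z_j\}$ have
$\asdim\leq m$ and $\asdim\leq n$ uniformly, then the products
$Y_i\times Z_j$, with the maximum metric, have $\asdim\leq m+n$ uniformly.
\item\label{item:fibration} Let $\psi\colon Y\to Z$ be $1$--Lipschitz, with
$\asdim Z\leq m$. Suppose that, for each $R$, the subsets $A\subseteq Y$ with
$\diam\psi(A)\leq R$ have $\asdim\leq n$ uniformly. Then $\asdim Y\leq m+n$.
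\end{enumerate}
\end{thm}

For \eqref{item:product}, see Theorems~2.4 and~2.5 of~\cite{BDLM08}, where
the control function of a product is computed from those of the factors. For
\eqref{item:fibration}, see Corollary~4.10 and Theorem~4.11 there. With
$(m+1)(n+1)-1$ in place of $m+n$, both statements are immediate, by using
pairs of colors. These weaker statements suffice for Theorem~\ref{thmi:main}.

A metric space $\X$ is \emph{uniformly proper} if there are a coarsely dense
subset $\X_0$ and a function $\nu$ such that every subset of $\X_0$ of
diameter at most $R$ has at most $\nu(R)$ elements. This includes all
uniformly locally finite spaces, such as finitely generated groups.

\subsection{Background on hierarchical spaces}
We follow \cite[Definition~1.1]{BHS19}, and list only the features that we
use. A \emph{hierarchical space} $(\X,\fS)$ is a quasigeodesic space
$(\X,\dist)$ with a set $\fS$ of domains and, for each $U\in\fS$, a geodesic
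space $(\C U,\dist_U)$ and a projection $\pi_U$ to it. The \emph{nesting}
order $\nest$ on $\fS$ has a greatest element $S$, and its chains have at
most $\xi$ elements. We write $\propnest$ for proper nesting. Two
incomparable domains are either \emph{orthogonal} or \emph{transverse}
($\transverse$), and a pairwise orthogonal set has at most $\xi$ elements
\cite[Lemma~2.1]{BHS19}. If $V\propnest U$ or $V\transverse U$, there is a
specified subset $\rho^V_U\subseteq\C U$.

The sets $\pi_U(x)$ and $\rho^V_U$ are uniformly bounded, and we replace each
by one of its points. Inside $\dist_U$, we write $x$ for $\pi_U(x)$. There
are a constant $E\geq1$ and a function $\theta$ such that the following hold
for all $x,y\in\X$.
\begin{enumerate}[(H1)]
\item \textbf{(Projections.)} $\dist_U(x,y)\leq E\dist(x,y)+E$ for all $U$.
\item \textbf{(Uniqueness.)} If $\dist_U(x,y)\leq\kappa$ for all $U$, then
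$\dist(x,y)\leq\theta(\kappa)$.
\item \textbf{(Consistency.)} If $U\transverse V$, then
$\min\{\dist_U(x,\rho^V_U),\dist_V(x,\rho^U_V)\}\leq E$.
\item \textbf{(Nesting.)} If $V\propnest W\propnest U$, then
$\dist_U(\rho^V_U,\rho^W_U)\leq E$.
\item \textbf{(Bounded geodesic image.)} If $V\propnest U$ and
$\dist_V(x,y)>E$, then
\[
\dist_U(x,\rho^V_U)\leq\dist_U(x,y)+E.
\]
\item \textbf{(Large links.)} For each $T\in\fS$ there are at most
$E\dist_T(x,y)+E$ domains $T_i\propnest T$ such that every $V\propnest T$
with $\dist_V(x,y)>E$ is nested in some $T_i$.
\end{enumerate}
All but (H5) are among the axioms. For (H5), the bounded geodesic image axiom
and consistency for nested domains force each geodesic from $\pi_U(x)$ to
$\pi_U(y)$ to pass uniformly close to $\rho^V_U$.

The space is an \emph{HHS} if there is $\delta$ such that every $\C U$ is
$\delta$--hyperbolic, and a \emph{relative HHS} if this holds for every
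non-minimal $U$. An HHG, with a word metric, is an HHS.

\begin{rem}
The definition in~\cite{BHS19} also requires $\pi_U(\X)$ to be uniformly
quasiconvex. This condition is not listed in the arXiv version
of~\cite{BHS17}, but it is implicit there in the use of hierarchy paths. It
cannot be dropped: any Cayley graph, with a single projection to the
combinatorial horoball over it, satisfies the other axioms.
\end{rem}

The following is a form of the ``passing up'' lemma
\cite[Lemma~2.5]{BHS19}.

\begin{lem}[Counting domains]\label{lem:count}
Let $x,y\in\X$, $T\in\fS$ and $C\geq0$. At most $N(C)=(EC+E+1)^\xi$ domains
$V\nest T$ satisfy
\[
\dist_V(x,y)>E\qquad\text{and}\qquad
\dist_W(x,y)\leq C\ \text{ whenever }V\propnest W\nest T.
\]
\end{lem}

\begin{proof}
Let $M=EC+E$. We prove by induction that there are at most $(M+1)^{\ell-1}$
such $V$ when $T$ has level $\ell$. This is clear if no $V\neq T$ qualifies,
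and in particular if $\ell=1$. Otherwise $\dist_T(x,y)\leq C$. By (H6), each
qualifying $V\neq T$ is nested in one of at most $M$ domains
$T_i\propnest T$, and it still qualifies when $T_i$ replaces $T$. The total
is at most $1+M(M+1)^{\ell-2}\leq(M+1)^{\ell-1}$.
\end{proof}

The remaining two facts are needed only in Section~\ref{sec:domains}. Like
(H1)--(H6), they persist when $E$ is increased, so one constant serves for
all of them.

\begin{thm}[Gates and hierarchy paths; \cite{BHS19}]\label{thm:background}
In a relative HHS, the following hold once $E$ is large enough.
\begin{enumerate}[(H1)]
\setcounter{enumi}{6}
\item For each $U$ there is a map $\gate_U\colon\X\to\X$ such that
$\dist_V(x,\gate_U(x))\leq E$ for all $x\in\X$ and $V\nest U$, while
$\diam\pi_V(\gate_U(\X))\leq E$ for all $V\not\nest U$.
\item If $\C U$ is $\delta$--hyperbolic and $p$ lies on a geodesic from
$\pi_U(x)$ to $\pi_U(y)$, then there is $z\in\X$ with $\dist_U(z,p)\leq E$
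and $\dist_V(x,z)\leq E\dist_V(x,y)+E$ for all $V\in\fS$.
\end{enumerate}
\end{thm}

The map $\gate_U$ is the gate to a copy of the factor $\mathbf F_U$ of the
standard product region. Explicitly, fix $o\in\X$. Then $\gate_U(x)$ realizes
the consistent tuple whose $V$--coordinate is $\pi_V(x)$ if $V\nest U$, is
$\pi_V(o)$ if $V$ is orthogonal to $U$, and is $\rho^U_V$ otherwise
\cite[Theorem~3.1 and Construction~5.10]{BHS19}.

For (H8), join $x$ to $y$ by a hierarchy path, that is, a path whose
projection to each $\C V$ is a uniform unparameterized quasigeodesic. These
exist by \cite[Theorem~4.4]{BHS19}, and by \cite[Section~6]{BHS19} in the
relative case. By the Morse lemma, some point $z$ of the path projects
uniformly close to $p$. The second inequality holds at every point of the
path.

\section{Asymptotic dimension of the hyperbolic spaces}\label{sec:domains}

\begin{prop}\label{prop:domains}
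Let $(\X,\fS)$ be a uniformly proper relative HHS. There is $k$ such that the
spaces $\pi_U(\X)$, for $\C U$ $\delta$--hyperbolic, have $\asdim\leq k-1$
uniformly.
\end{prop}

\begin{proof}
After increasing $E$, we may assume that each $\gate_U$ takes values in
$\X_0$, by (H1). We may also assume that, in a $\delta$--hyperbolic space,
two unit-speed geodesics from a common point stay $E$--close up to the time
given by the Gromov product of their endpoints. Let
\[
k=2N(24E)+2\nu(\theta(10E^2)).
\]
Fix $U$ with $\C U$ $\delta$--hyperbolic, and fix $r\geq11E$. By
Lemma~\ref{lem:labels}, applied to $(\X,\dist_U)$, it is enough to construct
a labeling $\lambda$ of $\X$ whose fibers have $\dist_U$--diameter at most
$8r$, and which takes at most $k$ values on each set of $\dist_U$--diameter
at most $r$.

\smallskip
\textbf{The labels:} Fix $o\in\X$ and write $|x|=\dist_U(o,x)$. For each $x$,
choose a geodesic $\gamma_x\colon[0,|x|]\to\C U$ from $\pi_U(o)$ to
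$\pi_U(x)$. Call a domain $V\propnest U$ \emph{outermost for $x$} if
$\dist_V(o,x)>3E$, but $\dist_W(o,x)\leq3E$ whenever
$V\propnest W\propnest U$.

All points with $|x|<3r$ receive a single label $*$. For any other $x$, let
$t(x)\geq r$ be the multiple of $r$ with $t(x)+2r\leq|x|<t(x)+3r$, and let
$p_x=\gamma_x(t(x))$.
\begin{itemize}
\item If some $V$ that is outermost for $x$ has
$\dist_U(p_x,\rho^V_U)\leq6E$, then $x$ has \emph{type I}. Choose such a $V$
and set $\lambda(x)=V$.
\item Otherwise $x$ has \emph{type II}. Let $z_x$ be the point obtained by
applying (H8) to $o$, $x$ and $p_x$, and set
$\lambda(x)=\gate_U(z_x)\in\X_0$.
\end{itemize}
In type I, $p_x$ is within $6E$ of $\rho^{\lambda(x)}_U$. In type II, it is
within $2E$ of $\pi_U(\lambda(x))$. So every $\pi_U(x)$ is within
$3r+6E\leq4r$ of a point that depends only on $\lambda(x)$, and the fibers
have diameter at most $8r$.

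\smallskip
\textbf{Counting labels:} Let $Y\subseteq\X$ have $\dist_U$--diameter at most
$r$. The function $\lfloor|x|/r\rfloor$ takes at most two values on $Y$, so
it suffices to find at most $k/2$ labels when it is constant on $Y$. The case
of the label $*$ is trivial, so assume that $t(x)=t$ for all $x\in Y$. For
$x,y\in Y$, the Gromov product of $\pi_U(x)$ and $\pi_U(y)$ at $\pi_U(o)$ is
at least $|x|-\dist_U(x,y)\geq t+r$. Hence
\begin{equation}\label{eq:fellow}
\dist_U(\gamma_x(s),\gamma_y(s))\leq E\qquad\text{for }0\leq s\leq t+11E.
\end{equation}

\begin{claim}\label{claim:I}
The points of type I in $Y$ have at most $N(24E)$ labels.
\end{claim}

\begin{claimproof}
Fix one $x\in Y$. By (H8), there are $a,b\in\X$ projecting within $E$ of
$\gamma_x(t-11E)$ and $\gamma_x(t+11E)$ respectively. Thus
$\dist_U(a,b)\leq24E$.

Let $y\in Y$ have type I and label $V$, and let $V\nest W\propnest U$. By
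(H4), $\dist_U(p_y,\rho^W_U)\leq7E$. Together with~\eqref{eq:fellow}, this
gives
\begin{align*}
\dist_U(o,a)&\leq t-10E, & \dist_U(o,\rho^W_U)&\geq t-7E,\\
\dist_U(y,b)&\leq|y|-t-9E, & \dist_U(y,\rho^W_U)&\geq|y|-t-7E.
\end{align*}
By (H5), $\dist_W(o,a)\leq E$ and $\dist_W(y,b)\leq E$, so
$|\dist_W(a,b)-\dist_W(o,y)|\leq2E$. Since $V$ is outermost for $y$, we get
$\dist_V(a,b)>E$, and $\dist_W(a,b)\leq5E$ whenever $V\propnest W\propnest U$.
Therefore $V$ is among the domains counted by Lemma~\ref{lem:count} for the
pair $a,b$, with $T=U$ and $C=24E$.
\end{claimproof}

\begin{claim}\label{claim:II}
The points of type II in $Y$ have at most $\nu(\theta(10E^2))$ labels.
\end{claim}

\begin{claimproof}
Let $x,y\in Y$ have type II. By~\eqref{eq:fellow},
$\dist_U(z_x,z_y)\leq3E$. Suppose that $V\propnest U$ has
$\dist_V(z_x,z_y)>E$. By (H5), $\dist_U(z_x,\rho^V_U)\leq4E$, so
$\dist_U(p_x,\rho^V_U)\leq5E$. If we had $\dist_V(o,x)>3E$, then $V$ would be
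nested in a domain $W$ that is outermost for $x$, and (H4) would give
$\dist_U(p_x,\rho^W_U)\leq6E$. This is impossible, as $x$ has type II. Hence
$\dist_V(o,x)\leq3E$, and so $\dist_V(o,z_x)\leq4E^2$ by the choice of $z_x$.
By symmetry, $\dist_V(o,z_y)\leq4E^2$.

It follows that $\dist_V(z_x,z_y)\leq8E^2$ for every $V\nest U$. By (H7),
$\dist_V(\lambda(x),\lambda(y))\leq10E^2$ for every $V\in\fS$. By (H2), the
labels in question form a subset of $\X_0$ of diameter at most
$\theta(10E^2)$.
\end{claimproof}

The two claims give at most $k/2$ labels, as required.
\end{proof}

\section{Asymptotic dimension of preimages of bounded sets}\label{sec:fibers}

In this section, $(\X,\fS)$ is any hierarchical space.

\begin{defn}[Truncated distances]
For $1\leq\ell\leq\xi$, let
\[
\dist_{\geq\ell}(x,y)=\sup\{\dist_U(x,y): U\text{ has level at least }\ell\},
\]
and let $\dist_{\geq\xi+1}=0$. By (H1), these are finite-valued pseudometrics
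on $\X$.
\end{defn}

\begin{prop}\label{prop:fibers}
Suppose that $\Delta_\ell<\infty$. For each $R$, the subsets $Y\subseteq\X$
of $\dist_{\geq\ell+1}$--diameter at most $R$ have
$\asdim(Y,\dist_{\geq\ell})\leq P_\ell\Delta_\ell$ uniformly.
\end{prop}

\begin{proof}
We may assume that $R\geq2E$. Let $\fL$ be the set of domains of level
$\ell$; no two of them are properly nested. All covers in this proof have
$P_\ell\Delta_\ell+1$ colors. For $\fO\subseteq\fL$ pairwise orthogonal, let
$\dist_\fO=\max_{U\in\fO}\dist_U$, with $\dist_\emptyset=0$. By
Theorem~\ref{thm:BDLM}.\eqref{item:product}, there is a function $f$,
independent of $\fO$, such that $(\X,\dist_\fO)$ has an $(s,f(s))$--cover for
every $s>0$.

Fix $Y$ as in the statement, give it the pseudometric $\dist_{\geq\ell}$, and
fix $o\in Y$. For $K\geq R$ and $s>0$, let
\[
Y(K,s)=\{y\in Y:\ \dist_U(o,y)\notin(K,K+s]\text{ for all }U\in\fL\}.
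\]

\begin{claim}\label{claim:gap}
$Y(K,s)$ has an $(s,\max\{2K,f(s)\})$--cover.
\end{claim}

\begin{claimproof}
Partition $Y(K,s)$ according to the set
$\fA(y)=\{U\in\fL:\dist_U(o,y)>K\}$. If $U\in\fA(y)-\fA(y')$, then
$\dist_U(o,y)>K+s$ and $\dist_U(o,y')\leq K$. So distinct parts are
$s$--separated, and it suffices to cover a single part $Z$, on which
$\fA(y)=\fA$, say.

Let $\fO$ be the set of domains $U$ of level at least $\ell$ with
$\diam\pi_U(Z)>2K$. Domains of level greater than $\ell$ are excluded because
$R\leq K$, and those in $\fL-\fA$ are excluded by the definition of $\fA$.
Thus $\fO\subseteq\fA$.

Suppose that $U,V\in\fA$ are transverse. By (H3), we may name them so that
$\dist_V(o,\rho^U_V)\leq E$. Every $z\in Z$ then has
$\dist_V(z,\rho^U_V)>K-E\geq E$, so $\dist_U(z,\rho^V_U)\leq E$ by (H3) again.
Hence $\diam\pi_U(Z)\leq2E$ and $U\notin\fO$. This shows that $\fO$ is
pairwise orthogonal. On $Z$ we have
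$\dist_\fO\leq\dist_{\geq\ell}\leq\max\{2K,\dist_\fO\}$, so an
$(s,f(s))$--cover of $(\X,\dist_\fO)$ restricts to the required cover of $Z$.
\end{claimproof}

Now let $r>0$. Starting from $K_0=R$ and $C_0=0$, define
\[
s_i=C_i+2r,\qquad K_{i+1}=K_i+s_i,\qquad
C_{i+1}=\max\{2K_i,f(s_i)\}+2C_i+2r.
\]
By Claim~\ref{claim:gap}, Lemma~\ref{lem:merge} and induction on $i$, the set
$\bigcup_{j<i}Y(K_j,s_j)$ has an $(r,C_i)$--cover.

Let $m=\lfloor N(R)\rfloor$ and let $y\in Y$. Any domain $W$ properly
containing an element of $\fL$ has level greater than $\ell$, so
$\dist_W(o,y)\leq R$. By Lemma~\ref{lem:count} with $T=S$, at most $m$
domains $U\in\fL$ have $\dist_U(o,y)>E$. Therefore one of the $m+1$ disjoint
intervals $(K_j,K_{j+1}]$, for $0\leq j\leq m$, contains none of the numbers
$\dist_U(o,y)$ with $U\in\fL$. That is, $y\in Y(K_j,s_j)$ for some $j\leq m$.
So $Y$ has an $(r,C_{m+1})$--cover, and $C_{m+1}$ does not depend on $Y$.
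\end{proof}

\section{Proofs of Theorems~\ref{thmi:main} and~\ref{thmi:bound}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thmi:bound}]
To prove the inequality, we may assume that every $\Delta_\ell$ is finite.
The identity map $(\X,\dist_{\geq\ell})\to(\X,\dist_{\geq\ell+1})$ is
$1$--Lipschitz, so Proposition~\ref{prop:fibers} and
Theorem~\ref{thm:BDLM}.\eqref{item:fibration} give
\[
\asdim(\X,\dist_{\geq\ell})\leq
\asdim(\X,\dist_{\geq\ell+1})+P_\ell\Delta_\ell .
\]
Since $\dist_{\geq\xi+1}=0$, we obtain
$\asdim(\X,\dist_{\geq1})\leq\sum_\ell P_\ell\Delta_\ell$. By (H1) and (H2),
an $(Er+E,B)$--cover of $(\X,\dist_{\geq1})$ is an $(r,\theta(B))$--cover of
$(\X,\dist)$, so the same bound holds for $\asdim\X$. The assertions about
finiteness of the $\Delta_\ell$ follow from Proposition~\ref{prop:domains}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:main}]
For a uniformly proper HHS, each $\Delta_\ell$ is finite and each
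$P_\ell\leq\xi$, so the bound in Theorem~\ref{thmi:bound} is finite. An HHG is
finitely generated, and so is a uniformly proper HHS in any word metric.
\end{proof}

\begin{thebibliography}{BDLM08}

\bibitem[BBF15]{BBF15}
M.~Bestvina, K.~Bromberg, and K.~Fujiwara.
Constructing group actions on quasi-trees and applications to mapping class
groups.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 122:1--64, 2015.

\bibitem[BD01]{BD01}
G.~Bell and A.~Dranishnikov.
On asymptotic dimension of groups.
\emph{Algebr. Geom. Topol.}, 1:57--71, 2001.

\bibitem[BD08]{BD08}
G.~Bell and A.~Dranishnikov.
Asymptotic dimension.
\emph{Topology Appl.}, 155:1265--1296, 2008.

\bibitem[BDLM08]{BDLM08}
N.~Brodskiy, J.~Dydak, M.~Levin, and A.~Mitra.
A Hurewicz theorem for the Assouad--Nagata dimension.
\emph{J. Lond. Math. Soc. (2)}, 77:741--756, 2008.
Numbering as in arXiv:math/0605416.

\bibitem[BF08]{BF08}
G.~Bell and K.~Fujiwara.
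The asymptotic dimension of a curve graph is finite.
\emph{J. Lond. Math. Soc. (2)}, 77:33--50, 2008.

\bibitem[BHS17]{BHS17}
J.~Behrstock, M.~F. Hagen, and A.~Sisto.
Asymptotic dimension and small-cancellation for hierarchically hyperbolic
spaces and groups.
\emph{Proc. Lond. Math. Soc. (3)}, 114:890--926, 2017. arXiv:1512.06071.

\bibitem[BHS19]{BHS19}
J.~Behrstock, M.~F. Hagen, and A.~Sisto.
Hierarchically hyperbolic spaces II: Combination theorems and the distance
formula.
\emph{Pacific J. Math.}, 299:257--338, 2019. arXiv:1509.00632.

\bibitem[Bow08]{Bow08}
B.~H. Bowditch.
Tight geodesics in the curve complex.
\emph{Invent. Math.}, 171:281--300, 2008.

\bibitem[DMS25]{DMS25}
M.~G. Durham, Y.~Minsky, and A.~Sisto.
Asymptotically CAT(0) metrics, Z-structures, and the Farrell--Jones
conjecture. arXiv:2504.17048, 2025.

\bibitem[Gro93]{Gro93}
M.~Gromov.
Asymptotic invariants of infinite groups.
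In \emph{Geometric group theory, Vol.~2}, London Math. Soc. Lecture Note
Ser.~182. Cambridge Univ. Press, 1993.

\bibitem[Hag23]{Hag23}
M.~Hagen.
Non-colorable hierarchically hyperbolic groups.
\emph{Internat. J. Algebra Comput.}, 33, 2023.

\bibitem[HP22]{HP22}
M.~Hagen and H.~Petyt.
Projection complexes and quasimedian maps.
\emph{Algebr. Geom. Topol.}, 22, 2022. arXiv:2108.13232.

\bibitem[MM00]{MM00}
H.~A. Masur and Y.~N. Minsky.
Geometry of the complex of curves II: Hierarchical structure.
\emph{Geom. Funct. Anal.}, 10:902--974, 2000.

\bibitem[Osi05]{Osi05}
D.~Osin.
Asymptotic dimension of relatively hyperbolic groups.
\emph{Int. Math. Res. Not.}, (35):2143--2161, 2005.

\bibitem[Roe05]{Roe05}
J.~Roe.
Hyperbolic groups have finite asymptotic dimension.
\emph{Proc. Amer. Math. Soc.}, 133:2489--2490, 2005.

\bibitem[Wat17]{Wat17}
Y.~Watanabe.
Weak tight geodesics in the curve complex: examples and gaps.
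arXiv:1703.10289, 2017.

\end{thebibliography}
\end{document}
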